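\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\title{\textbf{A Sharp Condition on the Noise for the Stochastic Allen-Cahn Equation with Logarithmic Potential}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the noise coefficients for which the stochastic Allen-Cahn equation with a singular potential $F$ and Neumann boundary condition is well-posed. For a bounded coefficient $h:(-1,1)\to\ell^2$ which is locally $1/2$-H\"older continuous, variational solutions exist for all data if and only if $|F'|/|h|^2$ is non-integrable at both endpoints. In this case they are pathwise unique and satisfy an $L^1$ comparison estimate. The result holds in every dimension, and the condition remains sufficient for random coefficients depending on time and space. For the logarithmic potential and $|h(r)|=(1-r^2)^\alpha$, the equation is well-posed when $\alpha\ge1/2$; when $0\le\alpha<1/2$ and the force is bounded, no initial datum admits a solution. For this potential we also give conditions, with optimal constants, for the square integrability of $F'(u)$ and for instantaneous separation from the pure phases, together with tail bounds for the separation layer.

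\vspace*{3mm}
\noindent
\textbf{AMS Subject Classification:} 35K55, 35K67, 35R60, 60H15.

\vspace*{3mm}
\noindent
\textbf{Key words:} stochastic Allen-Cahn equation, logarithmic potential, non-Lipschitz noise, pathwise uniqueness, non-existence, separation property.
\end{abstract}

\tableofcontents

\section{Introduction}
The Allen-Cahn equation \cite{AC} models a two-phase material through an order parameter $u\in[-1,1]$, whose extreme values represent the pure phases. The dynamics decreases the energy $\int_D\frac12|\nabla u|^2+F(u)$, and the entropy of mixing leads to the potential
\begin{equation}\label{Flog}
F_{\log}(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r)-cr^2,\qquad r\in(-1,1),\quad c>1.
\end{equation}
In the deterministic equation, the blow-up of $F'_{\log}$ keeps the solution inside $(-1,1)$. This blow-up is very slow, and it is natural to ask how much noise it can withstand.

\smallskip
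Let $D\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain, let $T>0$, and let $(W_k)_{k\in\mathbb N}$ be independent Brownian motions. We consider the problem
\begin{equation}\label{spde}
\begin{alignedat}{2}
&du-\Delta u\,dt+F'(u)\,dt=g\,dt+\sum_{k}h_k(u)\,dW_k\qquad&&\text{in }(0,T)\times D,\\
&\partial_{\bf n}u=0&&\text{on }(0,T)\times\partial D,\\
&u(0)=u_0&&\text{in }D.
\end{alignedat}
\end{equation}

\smallskip
Bertacco \cite{B} proved that \eqref{spde} is well-posed for $F=F_{\log}$ and $d=2,3$ when
\begin{equation}\label{lip}
h_k(\pm1)=0\quad\text{for all }k,\qquad\sum_k\|h_k\|^2_{W^{1,\infty}(-1,1)}<\infty.
\end{equation}
Bertacco, Orrieri and Scarpa \cite{BOS} extended this to more general singular potentials and to the $p$-Laplacian. The obstacle potential is treated in \cite{BBBLV} and, recently, in \cite{BLSSZ}; for ergodicity see \cite{SZ}. All these works require Lipschitz coefficients vanishing at the pure phases. Strict separation from $\pm1$ has been proved, with Dirichlet conditions, for regular initial data that are already separated and for coefficients vanishing to high order. This was done in \cite{BOS} for the $p$-Laplacian with $p>d$, and by Orrieri and Scarpa \cite{OS} for the Laplacian with $d\le3$; tail bounds for the separation layer are left open in \cite{OS}. A different approach allows non-degenerate noise by adding a reflection measure to the equation, see \cite{NP,DG,STVZ}. For space-time white noise in one dimension, the power-type drifts which prevent contact with a barrier are studied in \cite{MP,DMZ}. We know of no earlier characterization of the coefficients for which \eqref{spde} can be solved without reflection.

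\smallskip
Our purpose is to give such a characterization. Suppose that $h=(h_k)_k$ is bounded and locally $1/2$-H\"older continuous in the open interval $(-1,1)$. We prove that \eqref{spde} is solvable for all data if and only if
\begin{equation}\label{crit}
\int^{1}\frac{|F'(r)|}{\sum_kh_k(r)^2}\,dr=\int_{-1}\frac{|F'(r)|}{\sum_kh_k(r)^2}\,dr=\infty,
\end{equation}
the integrals being taken near the endpoints. The same condition gives pathwise uniqueness. For $F_{\log}$, condition \eqref{lip} forces the variance $\sum_kh_k^2$ to be $O(y^2)$ at distance $y$ from a pure phase. Condition \eqref{crit} allows the variance $y|\ln y|^q$ exactly when $q\le2$. In particular it covers the Wright-Fisher coefficient $\sqrt{1-r^2}$, as well as coefficients that violate the Yamada-Watanabe condition at $\pm1$. Sufficiency is also proved for $h$ depending on $(\omega,t,x)$. Necessity and separation are proved only for coefficients depending on $u$ alone, which is the setting of \cite{B}.

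\smallskip
There are two main difficulties. First, $h$ has no prescribed modulus of continuity at $\pm1$, and solutions may reach these values. We use \eqref{crit} to build truncations whose It\^o correction is a small fraction of the singular drift. This reduces both existence and uniqueness to an estimate in the interior of the interval. Second, for a scalar equation \eqref{crit} says that Feller's scale function has unbounded derivative at the endpoints, and its role there is classical (see \cite{Feller,CE}). For \eqref{spde}, however, It\^o's formula for the scale function contains a gradient term of the wrong sign. We prove non-existence by comparing $u$ with a scalar barrier, which is restarted each time it approaches the pure phase, and by counting the restarts in two ways.

\smallskip
Several tools come from earlier work. The approximation of the positive part is due to Yamada and Watanabe \cite{YW}; Kunze \cite{K} applied it to reaction-diffusion systems with H\"older noise and drift of polynomial growth. Estimating a monotone nonlinearity in $L^1$ goes back to Brezis and Strauss \cite{BS}. Cutting off the singular values of the solution is the idea behind renormalized solutions \cite{BM}, and was used for square-root noise by Fehrman and Gess \cite{FG}. Comparison with solutions that are constant in space is also a known device, see for instance \cite{LWZ}.

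\smallskip
Section \ref{sec:main} contains the assumptions and the statements. An approximated problem is solved in Section \ref{sec:approx}, and the estimates needed to pass to the limit are obtained in Section \ref{sec:est}. The theorems are proved in Section \ref{sec:proofs}. Appendix \ref{sec:ito} provides It\^o's formula for drifts that are only integrable.

\section{Notation, assumptions, and main results}\label{sec:main}
\subsection{Notation}
We work on an arbitrary stochastic basis $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\PP)$ which satisfies the usual conditions and carries independent $(\mathcal F_t)$-Brownian motions $W_k$. The norm of $\ell^2$ is written $|\cdot|$, and $G\,dW$ stands for $\sum_kG_k\,dW_k$. We put $Q_t:=(0,t)\times D$, $Q:=Q_T$, $\LL^p:=L^p(\Omega\times Q)$, and
\[
H:=L^2(D),\qquad V:=H^1(D),\qquad V_0:=\{v\in V:\Delta v\in H\}.
\]
Here $\Delta:V\to V^*$ is the Neumann Laplacian and $V_0$ has the graph norm. If $D$ is smooth or convex, $V_0$ consists of the functions in $H^2(D)$ with zero normal derivative. We denote by $\X$ the Banach space of adapted processes in
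\[
L^2(\Omega;C^0([0,T];H))\cap L^2(\Omega;L^2(0,T;V)).
\]
The letter $a$ denotes positive constants which may change from line to line.

\subsection{Assumptions}
\noindent
\textbf{(A1) - The potential.} The function $F$ belongs to $C^1(-1,1)$ and, for some $c\ge0$, the function
\[
\beta(r):=F'(r)+2cr
\]
is non-decreasing, with $\beta(0)=0$ and $\beta(r)\to\pm\infty$ as $r\to\pm1$. For $F_{\log}$ one has $\beta(r)=\ln\frac{1+r}{1-r}$.

\smallskip
\noindent
\textbf{(A2) - The noise.} The map $h:\Omega\times[0,T]\times D\times(-1,1)\to\ell^2$ is bounded and jointly measurable, where $\Omega\times[0,T]$ carries the progressive $\sigma$-algebra. For every compact interval $I\subset(-1,1)$ there is a constant $L_I$ such that
\[
|h(\omega,t,x,r)-h(\omega,t,x,s)|^2\le L_I|r-s|\qquad\text{for all }(\omega,t,x)\text{ and all }r,s\in I.
\]
We omit the variables $(\omega,t,x)$, and call $h$ \emph{autonomous} if it does not depend on them. The function
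\[
\sigma(r):=\sup_{\omega,t,x}|h(\omega,t,x,r)|
\]
is bounded and continuous on $(-1,1)$.

\smallskip
\noindent
\textbf{(A3) - The data.} We have $u_0\in L^2(\Omega,\mathcal F_0;H)$ with $|u_0|\le1$, and $g\in\LL^1$ is progressively measurable.

\smallskip
\noindent
\textbf{(N) - Balance between potential and noise.} For every $\delta\in(0,1)$,
\[
\int_{1-\delta}^1\frac{|\beta(r)|}{\sigma(r)^2}\,dr=\infty\qquad\text{and}\qquad\int_{-1}^{-1+\delta}\frac{|\beta(r)|}{\sigma(r)^2}\,dr=\infty,
\]
with the conventions $0/0=0$ and $z/0=\infty$ for $z>0$.

\smallskip
For the logarithmic potential we shall also use the quantities
\[
\kappa_q:=\limsup_{|r|\to1}\frac{\sigma(r)^2}{(1-|r|)\,|\ln(1-|r|)|^q},\qquad q=1,2.
\]
In that case $\kappa_2<\infty$ implies (N). Moreover, $\kappa_1<\infty$ implies $\kappa_2=0$.

\subsection{Main results}
\begin{definition}\label{def:var}
A variational solution to \eqref{spde} is a process $u\in\X$ such that $|u|<1$ a.e.\ in $\Omega\times Q$, $F'(u)\in\LL^1$, and, for every $v\in V\cap L^\infty(D)$,
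\begin{equation}\label{weak}
\int_Du(t)v+\int_{Q_t}\big(\nabla u\cdot\nabla v+F'(u)v\big)=\int_Du_0v+\int_{Q_t}gv+\int_0^t\Big(\int_Dh(u)v\Big)dW
\end{equation}
for all $t\in[0,T]$, $\PP$-a.s.
\end{definition}

By continuity, such a process satisfies $|u(t)|\le1$ for all $t$, $\PP$-a.s. The solutions considered in \cite{B} are those with $F'(u)\in\LL^2$. Our uniqueness and non-existence statements thus concern a larger class.

\begin{definition}
A variational solution is analytically strong if $F'(u)\in\LL^2$ and
\[
u\in L^2(\Omega;C^0([0,T];V))\cap L^2(\Omega;L^2(0,T;V_0)).
\]
\end{definition}

\begin{theorem}\label{th:wp}
Assume (A1)-(A3) and (N). Then \eqref{spde} has a unique variational solution. If $u^1,u^2$ are the solutions with data $(u_0^1,g^1)$, $(u_0^2,g^2)$, then for every $t\in[0,T]$
\begin{equation}\label{contr}
\E\int_D(u^1-u^2)^+(t)+\E\int_{Q_t}\big(\beta(u^1)-\beta(u^2)\big)^+\le e^{2ct}\Big(\E\int_D(u_0^1-u_0^2)^++\E\int_{Q_t}(g^1-g^2)^+\Big).
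\end{equation}
The map $(u_0,g)\mapsto u\in\X$ is continuous for the norm of $L^1(\Omega\times D)\times\LL^1$. If $h$, $g$ and $u_0$ do not depend on $x$, neither does $u$.
\end{theorem}

\begin{theorem}\label{th:non}
Assume (A1)-(A3), with $h$ autonomous and $g\in\LL^\infty$. Suppose that $\int_{1-\delta}^1\beta/\sigma^2<\infty$ for some $\delta\in(0,1)$.
\begin{itemize}
\item[(i)] There is $\epsilon_0>0$, depending only on $F$, $h$, $T$ and $\|g\|_{\LL^\infty}$, such that \eqref{spde} has no variational solution if $u_0\ge1-\epsilon_0$.
\item[(ii)] If $\sigma>0$ on $(-1,1)$, then \eqref{spde} has no variational solution, whatever the initial datum.
\end{itemize}
The symmetric statements hold at the endpoint $-1$.
\end{theorem}

Hence, for autonomous noise, \emph{problem \eqref{spde} is well-posed if and only if} (N) \emph{holds}. Solvability for $g=0$ and all constant initial data in $(-1,1)$ already forces (N). Since the stochastic basis is arbitrary, Theorem \ref{th:non} also excludes probabilistically weak solutions.

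\smallskip
The next two theorems concern the logarithmic potential.

\begin{theorem}\label{th:reg}
Let $F=F_{\log}$, and assume (A2), (A3), $g\in\LL^2$ and $\kappa_2<2$. Then the variational solution satisfies
\begin{equation}\label{L2}
\E\int_Q|F'(u)|^2+\E\int_Q\frac{|\nabla u|^2}{1-u^2}<\infty.
\end{equation}
If moreover $u_0\in L^2(\Omega;V)$, and $h$ is autonomous and locally Lipschitz with $(1-r^2)|h'(r)|^2$ essentially bounded, then $u$ is analytically strong. Property \eqref{L2} can fail when $\kappa_2=2$.
\end{theorem}

\begin{theorem}\label{th:sep}
Let $F=F_{\log}$, and assume (A2), (A3), with $h$ autonomous, $g\in\LL^\infty$ and $\kappa_1<2$. Fix $t_0\in(0,T)$ and set
\[
\Lambda:=1-\sup_{t\in[t_0,T]}\|u(t)\|_{L^\infty(D)}.
\]
Then $\Lambda>0$ almost surely. More precisely, the following bounds hold with $a$ independent of $u_0$ and of $\delta\in(0,1/2)$.
\begin{itemize}
\item[(i)] If $p>0$ and $(p+1)\kappa_1<2$, then $\PP(\Lambda<\delta)\le a\,\delta^p$.
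\item[(ii)] If $\sigma(r)\le L(1-|r|)^\alpha$ with $\alpha>1/2$, and $p>0$ satisfies $p(2\alpha-1)L^2<2$, then
\[
\PP(\Lambda<\delta)\le a\exp\big(-p\,\delta^{1-2\alpha}|\ln\delta|\big).
\]
\end{itemize}
If $|u_0|\le1-\delta_0$ for a constant $\delta_0>0$, one may take $t_0=0$, with $a$ depending on $\delta_0$. Separation can fail for every value $\kappa_1>2$.
\end{theorem}

\begin{remark}
Under \eqref{lip}, the derivative $h'$ is bounded and $\sigma(r)\le L(1-|r|)$. Thus Theorems \ref{th:wp} and \ref{th:reg} contain the existence and uniqueness statements of \cite[Theorem 2.1]{B}. The $L^2$ stability estimate given there uses the Lipschitz property; its role is played here by \eqref{contr}. Under \eqref{lip} and for bounded $g$, Theorem \ref{th:sep}(ii) shows that $\|F^{(n)}(u)\|_{L^\infty((t_0,T)\times D)}$ has finite moments of all orders for every $n$, and all exponential moments for $n=2$. By comparison, \cite[Theorem 2.2]{B} gives $L^1$ bounds and requires $n$ derivatives of $h$ to vanish at $\pm1$.
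\end{remark}

\section{The approximated problem}\label{sec:approx}
Assume (A1)-(A3). Choose an increasing sequence $r_n\in(0,1)$ with $r_n\to1$, $F'(r_n)\ge n$ and $F'(-r_n)\le-n$. Let $\pi_n$ be the projection of $\R$ onto $[-r_n,r_n]$, and put
\[
g_n:=\max\{-n,\min\{g,n\}\},\qquad\zeta_n(r):=\min\{1,n(r_n-|r|)^+\}.
\]
We first regularize $h$ without increasing its norm.

\begin{lemma}\label{lem:hn}
There are maps $h^n:\Omega\times[0,T]\times D\times\R\to\ell^2$, measurable as in (A2) and Lipschitz in $r$ uniformly in $(\omega,t,x)$, such that:
\begin{itemize}
\item[-] $h^n(r)=0$ for $|r|\ge r_n$, and $|h^n(r)|\le\sigma(r)$ for $|r|<1$;
\item[-] $h^n\to h$ uniformly on $\Omega\times[0,T]\times D\times I$ for every compact $I\subset(-1,1)$.
\end{itemize}
\end{lemma}
\begin{proof}
By (A2), the piecewise affine interpolation $\tilde h^n$ of $r\mapsto h(r)$ on a sufficiently fine deterministic partition of $[-r_n,r_n]$ satisfies $|\tilde h^n-h|\le1/n$. Let $P_n$ be the projection of $\ell^2$ onto the closed ball of radius $1/n$. Set $h^n:=\zeta_n(\tilde h^n-P_n\tilde h^n)$ on $[-r_n,r_n]$, and $h^n:=0$ elsewhere. The claims follow from $|P_nz|\le1/n$ and $|z-P_nz|=(|z|-1/n)^+$.
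\end{proof}

The approximated problem, with Neumann boundary condition, is
\begin{equation}\label{approx}
du_n-\Delta u_n\,dt+F'(\pi_nu_n)\,dt=g_n\,dt+h^n(u_n)\,dW,\qquad u_n(0)=\pi_nu_0.
\end{equation}
We use the following case of the theorem of Pardoux and Krylov-Rozovskii \cite[Theorem 4.2.4]{LR}, which holds in any Gelfand triple of separable Hilbert spaces. Let $A:V\to V^*$ be progressively measurable and hemicontinuous. Suppose that, for an adapted $f\in L^2(\Omega\times(0,T))$,
\begin{gather*}
\langle Av-Aw,v-w\rangle\ge-a\|v-w\|_H^2,\\
\langle Av,v\rangle\ge a^{-1}\|v\|_V^2-a\|v\|_H^2-f^2,\qquad\|Av\|_{V^*}\le a\|v\|_V+f.
\end{gather*}
Let $B$ be progressively measurable and uniformly Lipschitz from $H$ to the Hilbert-Schmidt operators $\ell^2\to H$, with $\|B(0)\|\le f$. Then $du+Au\,dt=B(u)\,dW$ has a unique solution in $\X$ for every initial datum in $L^2(\Omega,\mathcal F_0;H)$.

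The function $F'\circ\pi_n$ is continuous and bounded, and $r\mapsto F'(\pi_nr)+2cr$ is non-decreasing. Hence $Av=-\Delta v+F'(\pi_nv)-g_n$ satisfies these conditions, and \eqref{approx} has a unique solution $u_n\in\X$.

\begin{lemma}\label{lem:un}
We have $|u_n|\le r_n$, so that $u_n$ is a variational solution to \eqref{spde} with data $(\pi_nu_0,g_n)$ and coefficient $h^n$. If $h$, $g$ and $u_0$ do not depend on $x$, neither does $u_n$.
\end{lemma}
\begin{proof}
Let $\Psi\in C^2(\R)$ be convex and non-negative, with bounded first and second derivatives and with zero set $[-r_n,r_n]$. Then $\Psi''(r)|h^n(r)|^2=0$ and $\Psi'(r)(g_n-F'(\pi_nr))\le0$ for all $r$. Lemma \ref{lem:ito} gives $\E\int_D\Psi(u_n(t))\le0$, which proves the first claim. For the second, solve \eqref{approx} without the Laplacian by the quoted theorem with $V=H=\R$. The resulting process also solves \eqref{approx}, hence it equals $u_n$.
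\end{proof}

\section{Uniform estimates}\label{sec:est}
In this section we assume (A1), (A2) and (N). Fix a non-negative $\bar g\in\LL^1$ and put $\gamma:=2c+\bar g$. We call a process \emph{admissible} if it is a variational solution for some data $(\hat u_0,\hat g)$ as in (A3) and some coefficient $\hat h$ as in (A2), with
\[
|\hat g|\le\bar g,\qquad|\hat h(r)|\le\sigma(r).
\]
The estimates below are uniform over admissible processes. They will be applied both to the approximations and to arbitrary solutions.

\subsection{First estimate}
Let $u$ be admissible. Lemma \ref{lem:ito} with $\Psi(r)=r^2/2$ yields
\[
\E\int_Q\beta(u)u\le\tfrac12|D|+\|\gamma\|_{\LL^1}+\tfrac12|Q|\,\|\sigma\|_\infty^2.
\]
Since $|\beta(r)|\le2r\beta(r)+\max_{|s|\le1/2}|\beta(s)|$, we obtain
\begin{equation}\label{est1}
\|\beta(u)\|_{\LL^1}\le a.
\end{equation}
By (A1), the measure of $\{|u|>1-2^{-j}\}$ in $\Omega\times Q$ therefore tends to zero as $j\to\infty$, uniformly in $u$. Consequently
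\begin{equation}\label{small}
\lim_{j\to\infty}\ \sup_{u\text{ admissible}}\E\int_Q\gamma\,\one_{\{|u|>1-2^{-j}\}}=0.
\end{equation}

\subsection{Second estimate}
This is where (N) is used. For every $j\ge1$ there are $s_j<1$ and a continuous function $\rho_j:\R\to[0,\infty)$, supported in $\{1-2^{-j}\le|r|\le s_j\}$, such that
\begin{equation}\label{rho}
\int_0^1\rho_j=\int_{-1}^0\rho_j=1,\qquad\rho_j\sigma^2\le2^{-j}|\beta|\quad\text{on }(-1,1).
\end{equation}
Indeed, by (N) and monotone convergence, we can choose $\epsilon>0$ and $\zeta\in C_c(1-2^{-j},1)$ with $0\le\zeta\le1$ so that $\zeta|\beta|/(\sigma^2+\epsilon)$ has integral at least $2^j$. We divide this function by its integral, and do the same near $-1$.

Define $\psi_j$ by $\psi_j''=\rho_j$ and $\psi_j(0)=\psi_j'(0)=0$. Then $|\psi_j'|\le1$ and $\psi_j'\beta\ge0$. Moreover
\[
\psi_j'(r)=0\ \text{ for }|r|\le1-2^{-j},\qquad|\psi_j'(r)|=1\ \text{ for }|r|\ge s_j,\qquad0\le\psi_j\le2^{-j}\ \text{ on }[-1,1].
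\]
Lemma \ref{lem:ito} with $\Psi=\psi_j$ gives
\[
\E\int_Q\Big(\rho_j(u)|\nabla u|^2+|\psi_j'(u)||\beta(u)|\Big)\le2^{-j}|D|+\frac12\E\int_Q\rho_j(u)\sigma(u)^2+\E\int_Q|\psi_j'(u)|\gamma.
\]
By \eqref{est1}, \eqref{small} and \eqref{rho}, each term on the right tends to zero uniformly in $u$. Thus there are numbers $e_j\to0$ such that every admissible process satisfies
\begin{equation}\label{est2}
\E\int_Q\rho_j(u)\big(|\nabla u|^2+\sigma(u)^2\big)+\E\int_Q|\psi_j'(u)|\big(|\beta(u)|+\gamma\big)\le e_j.
\end{equation}
In particular $\E\int_Q|\beta(u)|\one_{\{|u|\ge s_j\}}\le e_j$. The functions $\beta(u)$ are therefore uniformly integrable on $\Omega\times Q$.

\subsection{Third estimate}
Fix $j$ and introduce the truncation
\[
S(r)=S_j(r):=\int_0^r\big(1-|\psi_j'(s)|\big)\,ds.
\]
It is of class $C^2$, with $0\le S'\le1$ and $|S''|=\rho_j$. We have $S(r)=r$ for $|r|\le1-2^{-j}$, and $|S(r)-r|\le2^{-j}$ on $[-1,1]$.

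\begin{lemma}\label{lem:S}
There is a constant $K_j$ such that, for $-1<s\le r<1$,
\[
|S'(r)h(r)-S'(s)h(s)|^2\le K_j\big(S(r)-S(s)\big).
\]
\end{lemma}
\begin{proof}
With $\mu:=\min\{S'(r),S'(s)\}$ we have
\[
|S'(r)h(r)-S'(s)h(s)|\le\mu|h(r)-h(s)|+\|\sigma\|_\infty|S'(r)-S'(s)|.
\]
The function $S'$ is non-decreasing on $(-\infty,0]$ and non-increasing on $[0,\infty)$, so $S'\ge\mu$ on $[s,r]$. If $\mu>0$, then $r,s\in I:=[-s_j,s_j]$ and
\[
\mu^2|h(r)-h(s)|^2\le L_I\,\mu\,(r-s)\le L_I\big(S(r)-S(s)\big).
\]
Finally, since $S'\ge0$,
\[
|S'(r)-S'(s)|^2\le|S'(r)^2-S'(s)^2|\le2\int_s^r\rho_jS'\le2\|\rho_j\|_\infty\big(S(r)-S(s)\big).\qedhere
\]
\end{proof}

Following \cite{YW}, for $\epsilon>0$ we choose $\phi_\epsilon\in C^2(\R)$ vanishing on $(-\infty,0]$, such that $\phi_\epsilon''$ is a probability density with compact support in $(0,\epsilon)$ and $z\phi_\epsilon''(z)\le\epsilon$. This is possible because $1/z$ is not integrable at zero. Then $0\le\phi_\epsilon'\le1$ and $|\phi_\epsilon(z)-z^+|\le\epsilon$.

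Let $u^1,u^2$ be admissible, with data $(u_0^i,g^i)$ and coefficients $\hat h^i$. Put
\[
f^i:=g^i-F'(u^i),\qquad G^i:=\hat h^i(u^i),\qquad w:=S(u^1)-S(u^2).
\]
Let $\eta_j$ be the supremum of $|\hat h^i-h|$ over $i=1,2$, all $(\omega,t,x)$ and $|r|\le s_j$. We apply Lemma \ref{lem:ito} with $\Psi(r,s)=\phi_\epsilon(S(r)-S(s))$ and discard the term $\phi_\epsilon''(w)|\nabla w|^2\ge0$. This gives
\begin{align*}
\E\int_D\phi_\epsilon(w(t))\le{}&\E\int_D\phi_\epsilon(w(0))+\E\int_{Q_t}\phi_\epsilon'(w)\big(S'(u^1)f^1-S'(u^2)f^2\big)\\
&+\sum_{i=1}^2\E\int_{Q_t}\rho_j(u^i)\Big(|\nabla u^i|^2+\frac12|G^i|^2\Big)\\
&+\frac12\E\int_{Q_t}\phi_\epsilon''(w)\big|S'(u^1)G^1-S'(u^2)G^2\big|^2.
\end{align*}
By \eqref{est2}, the sum in the second line is at most $2e_j$. Replacing both factors $S'(u^i)$ by $1$ in the first line also costs at most $2e_j$. On $\{w>0\}$ we have $u^1>u^2$, and therefore
\[
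f^1-f^2\le(g^1-g^2)^++2c(u^1-u^2)^+-\big(\beta(u^1)-\beta(u^2)\big)^+.
\]
On the same set, Lemma \ref{lem:S} gives $|S'(u^1)G^1-S'(u^2)G^2|^2\le2K_jw+8\eta_j^2$. Since $|\phi_\epsilon(w)-(u^1-u^2)^+|\le\epsilon+2^{1-j}$, we conclude that
\begin{equation}\label{est3}
\begin{split}
&\E\int_D(u^1-u^2)^+(t)+\E\int_{Q_t}\phi_\epsilon'(w)\big(\beta(u^1)-\beta(u^2)\big)^+\\
&\qquad\le\E\int_D(u_0^1-u_0^2)^++\E\int_{Q_t}(g^1-g^2)^++2c\,\E\int_{Q_t}(u^1-u^2)^++R,
\end{split}
\end{equation}
where
\[
R:=4e_j+2|D|(\epsilon+2^{1-j})+|Q|\big(K_j\epsilon+4\|\phi_\epsilon''\|_\infty\eta_j^2\big).
\]

\subsection{Fourth estimate}
With the same notation, apply Lemma \ref{lem:ito} with $\Psi(r,s)=(r-s)^2$, and use $|u^1-u^2|\le2$ in the initial term and in the drift. By the Burkholder-Davis-Gundy and Young inequalities, the expected supremum of the martingale term is at most
\[
\frac14\E\sup_{t\le T}\|(u^1-u^2)(t)\|_H^2+a\,\E\int_Q|G^1-G^2|^2.
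\]
Absorbing the first summand, we obtain
\begin{equation}\label{est4}
\|u^1-u^2\|_\X^2\le a\Big(\E\int_D|u_0^1-u_0^2|+\|f^1-f^2\|_{\LL^1}+\E\int_Q|G^1-G^2|^2\Big).
\end{equation}

\section{Proofs of main results}\label{sec:proofs}
\subsection{Existence of a variational solution}
Assume (A1)-(A3) and (N). By Lemmas \ref{lem:hn} and \ref{lem:un}, the processes $u_n$ are admissible for $\bar g=|g|$. Apply \eqref{est3} and Gronwall's lemma to the pairs $(u_n,u_m)$ and $(u_m,u_n)$. For fixed $j$, we have $\eta_j\to0$ as $n,m\to\infty$, while the data converge in $L^1$. Hence
\[
\limsup_{n,m\to\infty}\ \sup_{t\le T}\E\int_D|u_n-u_m|(t)\le2e^{2cT}\big(4e_j+2|D|(\epsilon+2^{1-j})+|Q|K_j\epsilon\big).
\]
Letting first $\epsilon\to0$ and then $j\to\infty$, we see that $u_n$ converges in $\LL^1$ to some $u$. We pass to a subsequence which converges almost everywhere.

By \eqref{est1} and Fatou's lemma, $|u|<1$ a.e.\ and $\beta(u)\in\LL^1$. Uniform integrability and Vitali's theorem give $F'(u_n)\to F'(u)$ in $\LL^1$. Since $|u|<1$ a.e., Lemma \ref{lem:hn} and dominated convergence give $h^n(u_n)\to h(u)$ in $L^2(\Omega\times Q;\ell^2)$. By \eqref{est4}, the sequence $(u_n)$ is then Cauchy in $\X$. Thus $u$ has a version in $\X$, and every term of the weak formulation for $u_n$ converges in $L^1(\Omega;C^0([0,T]))$ to the corresponding term of \eqref{weak}. So $u$ is a variational solution. If $h$, $g$ and $u_0$ do not depend on $x$, the same is true of $u$ by Lemma \ref{lem:un}.

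\subsection{Uniqueness and continuous dependence on the data}
Let $u^1,u^2$ be any two variational solutions with coefficient $h$. They are admissible for $\bar g=|g^1|+|g^2|$, and \eqref{est3} holds with $\eta_j=0$. As $\epsilon\to0$ we have $\phi_\epsilon'(w)\to\one_{\{w>0\}}$. At almost every point, $w=u^1-u^2$ for all large $j$. Letting $\epsilon\to0$ and then $j\to\infty$, Fatou's lemma shows that \eqref{est3} holds without the factor $\phi_\epsilon'(w)$ and with $R=0$. Gronwall's lemma, applied to the whole left-hand side, gives \eqref{contr} and hence uniqueness.

Suppose now that a sequence of data converges in $L^1(\Omega\times D)\times\LL^1$. By \eqref{contr}, the corresponding $u$ and $F'(u)$ converge in $\LL^1$. The processes $h(u)$ are bounded and converge in measure. Convergence in $\X$ follows from \eqref{est4}, whose constant does not depend on $\bar g$. This completes the proof of Theorem \ref{th:wp}.

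\subsection{Non-existence of solutions}
We prove Theorem \ref{th:non}. The statements at $-1$ follow from those at $1$ by replacing $u$ with $-u$. Suppose that $u$ is a variational solution, and set
\[
M:=\|g\|_{\LL^\infty},\qquad b(r):=-\beta(r)-M-2c,\qquad z(t,r):=\frac1{|D|}\int_D(r-u(t))^+.
\]
The function $z$ is non-negative, continuous in $t$ and $1$-Lipschitz in $r$. Estimate \eqref{contr} is not available, since (N) fails. We can still compare $u$ with barriers that stay in the interior.

\begin{lemma}\label{lem:bar}
Let $I\subset(-1,1)$ be a compact interval, let $r\in I$, and let $\tau\le T$ be a stopping time. There is a continuous adapted real process $\xi$, equal to $r$ on $[0,\tau]$, such that
\[
d\xi=b(\xi)\,dt+h(\xi)\,dW\quad\text{on }[\tau,\theta],\qquad\theta:=\inf\{t\ge\tau:\xi(t)\in\partial I\}\wedge T.
\]
For every stopping time $\theta'$ with $\tau\le\theta'\le\theta$,
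\begin{equation}\label{bar}
\E\big[\one_{\{\tau<T\}}z(\theta',\xi(\theta'))\big]\le\E\big[\one_{\{\tau<T\}}z(\tau,r)\big].
\end{equation}
\end{lemma}
\begin{proof}
Let $\zeta\in C_c^\infty(-1,1)$ be equal to $1$ on $I$. Apply Theorem \ref{th:wp} with $\beta$ in place of $F'$, initial datum $r$, force $\beta(r)\one_{\{t\le\tau\}}-(M+2c)\one_{\{t>\tau\}}$, and coefficient $\one_{\{t>\tau\}}\zeta h$. This coefficient vanishes near $\pm1$, so it satisfies (N). The solution $\xi$ does not depend on $x$. On $[0,\tau]$ it solves $\xi'=\beta(r)-\beta(\xi)$, so it equals $r$ there by monotonicity. On $[\tau,\theta]$ it solves the required equation.

Apply Lemma \ref{lem:ito} to $\phi_\epsilon(\xi-u)$ between $\tau$ and $\theta'$. The gradient term has the favourable sign, and on $\{\xi>u\}$ we have $b(\xi)-g+F'(u)\le0$. For small $\epsilon$, the condition $\phi_\epsilon''(\xi-u)\ne0$ forces $\xi$ and $u$ to lie in a fixed compact interval $I'\subset(-1,1)$. Therefore
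\[
\phi_\epsilon''(\xi-u)|h(\xi)-h(u)|^2\le L_{I'}\,\epsilon.
\]
Taking expectations and letting $\epsilon\to0$, we get $\E[z(\theta',\xi(\theta'))-z(\tau,r)]\le0$. The difference vanishes on $\{\tau=T\}$, which gives \eqref{bar}.
\end{proof}

We call $\xi$ the barrier in $I$ started from $r$ at time $\tau$, and $\theta$ its exit time. The main step is to show that the spatial mean of $u$ stays at a deterministic distance from $1$.

\begin{lemma}\label{lem:gap}
There is $\epsilon_0\in(0,1)$, depending only on $F$, $h$, $T$ and $M$, such that almost surely $z(t,1)>\epsilon_0$ for all $t\in[0,T/2]$.
\end{lemma}
\begin{proof}
\emph{Step 1: a test function.} The function $\sigma$ has no zeros close to $1$. Indeed, near a zero $s$ we would have $\sigma(r)^2\le a|r-s|$ by (A2), contradicting the integrability of $\beta/\sigma^2$. Hence we can choose $r_*\in(0,1)$ such that $m:=2(1+|b|)/\sigma^2$ is continuous on $[r_*,1)$ and $\int_{r_*}^1m\le1/2$. Define
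\[
\varphi(r):=\int_r^1\Big(1-\int_s^1m\Big)ds,\qquad r\in[r_*,1).
\]
Then $-1\le\varphi'\le-1/2$ and $\varphi''=-m$, so that
\begin{equation}\label{phi}
\tfrac12(1-r)\le\varphi(r)\le1-r,\qquad\tfrac12\sigma^2\varphi''+b\varphi'\le-1.
\end{equation}
Put $\lambda:=\frac12\min\{T,1-r_*\}$ and $\epsilon_0:=\lambda/8$. Let $\tau_0$ be the first $t\in[0,T/2]$ with $z(t,1)\le\epsilon_0$, and let $\tau_0:=T$ if there is none. We must show that $B_0:=\{\tau_0<T\}$ is a null set.

\smallskip
\emph{Step 2: restarting the barrier.} Fix $0<\delta<(1-r_*)/4$ and consider the continuous process
\[
Y_\delta(t):=z(t,1)-z(t,1-4\delta)=\frac1{|D|}\int_D\min\{1-u(t),4\delta\}.
\]
For $k\ge1$, define recursively
\[
\tau_k':=\inf\{t\ge\tau_{k-1}:Y_\delta(t)\ge2\delta\}\wedge T.
\]
Let $\xi_k$ be the barrier in $[r_*,1-\delta]$ started from $1-4\delta$ at time $\tau_k'$, and let $\theta_k$ be its exit time. Set $\tau_k:=\theta_k$ if $\xi_k(\theta_k)=1-\delta$, and $\tau_k:=T$ otherwise. These are stopping times. The events $A_k:=\{\tau_k'<T\}$ and $B_k:=\{\tau_k<T\}$ satisfy $B_k\subset A_k\subset B_{k-1}$. The waiting intervals $[\tau_{k-1},\tau_k')$ are disjoint and contained in $\{Y_\delta<2\delta\}$.

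\smallskip
\emph{Step 3: an upper bound on the number of restarts.} Let
\[
x_k:=\E\big[\one_{B_k}z(\tau_k,1)\big],\qquad\bar f(t):=\frac1{|D|}\int_D|g(t)-F'(u(t))|.
\]
By \eqref{weak} with $v=1$, the process $z(t,1)=1-|D|^{-1}\int_Du(t)$ is the sum of a martingale and of a drift whose density is bounded by $\bar f$. We use in turn the Lipschitz property of $z$, inequality \eqref{bar}, the definition of $\tau_k'$, and this decomposition:
\begin{align*}
x_k&\le\E\big[\one_{A_k}z(\theta_k,\xi_k(\theta_k))\big]+\delta\,\PP(A_k)\\
&\le\E\big[\one_{A_k}z(\tau_k',1-4\delta)\big]+\delta\,\PP(A_k)\\
&\le\E\big[\one_{B_{k-1}}z(\tau_k',1)\big]-\delta\,\PP(A_k)\\
&\le x_{k-1}+\E\int_{\tau_{k-1}}^{\tau_k'}\bar f\,dt-\delta\,\PP(A_k).
\end{align*}
Since $x_k\ge0$ and $x_0\le\epsilon_0\PP(B_0)$, summation gives
\begin{equation}\label{upper}
\delta\sum_{k\ge1}\PP(A_k)\le\epsilon_0\PP(B_0)+\E\int_0^T\one_{\{Y_\delta<2\delta\}}\bar f\,dt<\infty.
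\end{equation}
In particular, almost surely only finitely many of the events $A_k$ occur.

\smallskip
\emph{Step 4: a lower bound.} By \eqref{phi} and the scalar It\^o formula,
\[
\E\big[\one_{A_k}\big(\varphi(\xi_k(\theta_k))+\theta_k-\tau_k'\big)\big]\le4\delta\,\PP(A_k).
\]
On $B_0$ there are two possibilities. If some barrier exits at $r_*$, it contributes $\varphi(r_*)\ge\lambda$. Otherwise $\tau_k=\theta_k$ for all $k\ge1$, and the intervals $[\tau_{k-1},\tau_k']$ and $[\tau_k',\theta_k]$ cover $[\tau_0,T]$, whose length is at least $T/2\ge\lambda$. In both cases
\[
\lambda\one_{B_0}\le\sum_{k\ge1}\one_{A_k}\big(\varphi(\xi_k(\theta_k))+\theta_k-\tau_k'\big)+\int_0^T\one_{\{Y_\delta<2\delta\}}\,dt.
\]
Taking expectations and using \eqref{upper}, we find
\[
\lambda\,\PP(B_0)\le4\epsilon_0\PP(B_0)+\E\int_0^T\one_{\{Y_\delta<2\delta\}}(1+4\bar f)\,dt.
\]
Since $u<1$ a.e., we have $Y_\delta/\delta\to4$ a.e.\ in $\Omega\times(0,T)$ as $\delta\to0$. The last term thus tends to zero by dominated convergence. As $4\epsilon_0=\lambda/2$, it follows that $\PP(B_0)=0$.
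\end{proof}

Taking $t=0$ in Lemma \ref{lem:gap} proves (i). To prove (ii), assume that $\sigma>0$ on $(-1,1)$. Choose $t_0\in(0,T/4)$ such that $u(t_0)>-1$ a.e.\ in $\Omega\times D$, and put $r^*:=1-\epsilon_0/2$. Since $b(r)\to+\infty$ as $r\to-1$, there is $\mu>0$ such that
\[
\tfrac12\mu\sigma^2+b\ge8/T\qquad\text{on }(-1,r^*].
\]
For small $\delta>0$, let $\xi$ be the barrier in $[-1+\delta,r^*]$ started from $-1+2\delta$ at time $t_0$. Let $\theta$ be its exit time and $\theta':=\theta\wedge(t_0+T/4)$. By the choice of $\mu$, the process
\[
\exp\Big(\mu\big(\xi(t)+1-\delta-8(t-t_0)/T\big)\Big)-1,\qquad t\ge t_0,
\]
stopped at $\theta'$, is a submartingale bounded by $e^{2\mu}$. Its initial value is at least $\mu\delta$, and its final value is non-positive unless $\xi(\theta')=r^*$. Therefore
\[
\PP(\xi(\theta')=r^*)\ge\mu e^{-2\mu}\delta.
\]
Since $\theta'\le T/2$, Lemma \ref{lem:gap} gives $z(\theta',r^*)\ge\epsilon_0/2$. Hence, by \eqref{bar},
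\[
\frac{\epsilon_0}2\,\mu e^{-2\mu}\delta\le\E\,z(t_0,-1+2\delta)\le\frac{2\delta}{|D|}\,\E\int_D\one_{\{u(t_0)<-1+2\delta\}}.
\]
Dividing by $\delta$ and letting $\delta\to0$ gives a contradiction. Theorem \ref{th:non} is proved.

\subsection{Square integrability and analytically strong solutions}
We prove Theorem \ref{th:reg}. Here $\beta'(r)=2/(1-r^2)$, so the assumption $\kappa_2<2$ provides $\vartheta\in(0,1)$ such that
\[
\tfrac12\sigma^2\beta'\le\vartheta\beta^2+a\qquad\text{on }(-1,1).
\]
With $\zeta_n$ as in Section \ref{sec:approx}, let $\beta_n(r):=\int_0^r\zeta_n\beta'$. This function is bounded and has the sign of $\beta$. Since $\zeta_n$ is non-increasing in $|r|$, we have $\zeta_n|\beta|\le|\beta_n|\le|\beta|$. It follows that
\[
\tfrac12\sigma^2\beta_n'\le\vartheta\beta\beta_n+a,\qquad(2c+|g|)|\beta_n|\le\frac{1-\vartheta}2\beta\beta_n+\frac{(2c+|g|)^2}{2(1-\vartheta)}.
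\]
Apply Lemma \ref{lem:ito} with $\Psi(r)=\int_0^r\beta_n$, which lies between $0$ and $2\ln2$ on $[-1,1]$. We obtain
\[
\E\int_Q\zeta_n(u)\beta'(u)|\nabla u|^2+\frac{1-\vartheta}2\,\E\int_Q\beta(u)\beta_n(u)\le a\big(1+\|g\|_{\LL^2}^2\big),
\]
and \eqref{L2} follows from Fatou's lemma.

Under the additional assumptions, the chain rule gives
\[
\sum_k|\nabla h_k(\pi_nu)|^2\le a\,\frac{|\nabla u|^2}{1-u^2}.
\]
By \eqref{L2} and lower semicontinuity, $\E\int_0^T\sum_k\|h_k(u)\|_V^2\,dt<\infty$. Consider the linear equation
\[
dy-\Delta y\,dt=(g-F'(u))\,dt+h(u)\,dW,\qquad y(0)=u_0.
\]
The theorem quoted in Section \ref{sec:approx}, applied in the triple $(V_0,V,H)$, gives a solution in $L^2(\Omega;C^0([0,T];V))\cap L^2(\Omega;L^2(0,T;V_0))$. By uniqueness in the triple $(V,H,V^*)$, it coincides with $u$. Thus $u$ is analytically strong.

\smallskip
For the last assertion, take an autonomous $h$ with $\sigma(r)^2=2(1-|r|)\ln^2(1-|r|)$ near $\pm1$, so that $\kappa_2=2$ and (N) holds. Let $g=0$ and $u_0=1$. The solution $u$ does not depend on $x$ and is a continuous real semimartingale. For $R\ge3$ large enough,
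\[
\tfrac12\sigma^2\beta'\ge\ln^2(1-r)\ge(\beta-1)^2\ge\beta(\beta-R+1)\qquad\text{on }\{\beta>R\}.
\]
Let $\Psi_n$ be a primitive of $(\min\{\beta,n\}-R)^+$, where $n>R$. It is non-decreasing, of class $C^1$ and piecewise $C^2$, so the scalar It\^o formula applies. Since $F'\le\beta$ on $(0,1)$,
\[
0\ge\E\Psi_n(u(T))-\Psi_n(1)\ge\E\int_0^T\Big(\beta(\beta-R+1)\one_{\{R<\beta<n\}}-\beta(\beta-R)^+\Big)(u)\,dt.
\]
If $\beta(u)$ were in $\LL^2$, letting $n\to\infty$ would give $\E\int_0^T\beta(u)\one_{\{\beta(u)>R\}}\,dt\le0$. This is impossible because $u$ is continuous and $u(0)=1$.

\subsection{Separation from the pure phases}
We prove Theorem \ref{th:sep}. Let $M:=\|g\|_{\LL^\infty}$, and set $\alpha:=1/2$ in case (i). Choose a non-negative even function $\Theta\in C^2(-1,1)$ such that
\[
\Theta(r)=p\,y^{1-2\alpha}|\ln y|\qquad\text{for }y:=1-|r|\le1/2,
\]
and put
\[
J:=\tfrac12\sigma^2\big(\Theta''+(\Theta')^2\big)-F'\Theta'+M|\Theta'|.
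\]
As $y\to0$, the functions $F'$ and $\Theta'$ have the same sign, and $|F'|\sim|\ln y|$. In case (i) we have $|\Theta'|=p/y$ and $\Theta''=p/y^2$, so
\[
J\le\frac{p|\ln y|}{y}\Big(\frac{(p+1)\kappa_1}2-1+o(1)\Big).
\]
In case (ii) we have $|\Theta'|\sim p(2\alpha-1)y^{-2\alpha}|\ln y|$ and $\Theta''=o((\Theta')^2)$, so
\[
J\le\frac{p(2\alpha-1)\ln^2y}{y^{2\alpha}}\Big(\frac{p(2\alpha-1)L^2}2-1+o(1)\Big).
\]
Both brackets have negative limits. With $q:=1+1/(2\alpha)$ we have $\Theta^q=o(y^{-2\alpha})$. Hence, for some $\nu>0$,
\begin{equation}\label{lyap}
J\le a-\nu\Theta^q\qquad\text{on }(-1,1).
\end{equation}

Let $\xi$ be the solution with constant initial datum $r\in(-1,1)$ and constant force $M$ or $-M$. It does not depend on $x$. By \eqref{lyap}, the process $\exp(\Theta(\xi(t))-at)$, stopped when $\xi$ leaves a compact subinterval of $(-1,1)$, is a supermartingale. Consequently
\begin{equation}\label{tail0}
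\PP\Big(\sup_{[0,T]}|\xi|>1-\delta\Big)\le\exp\big(aT+\Theta(r)-\Theta(1-\delta)\big),\qquad0<\delta<1/2.
\end{equation}
In particular, $\xi$ does not reach $\pm1$.

To remove the dependence on $r$, let $s(t):=\min\{1,t/t_0\}^{2\alpha+1}$. Then $s^2\le s$ and $s'\le(2\alpha+1)t_0^{-1}s^{1/q}$. By \eqref{lyap} and Young's inequality, the drift of $e^{s\Theta(\xi)}$ is at most
\[
e^{s\Theta(\xi)}\big(s'\Theta(\xi)+sJ(\xi)\big)\le a'e^{s\Theta(\xi)},
\]
where $a'$ does not depend on $r$. Thus $\exp(s(t)\Theta(\xi(t))-a't)$ is a positive local supermartingale starting from $1$. The maximal inequality gives
\begin{equation}\label{tail}
\PP\Big(\sup_{[t_0,T]}|\xi|>1-\delta\Big)\le\exp\big(a'T-\Theta(1-\delta)\big).
\end{equation}
The event on the left is given by an open set of continuous paths. By the continuous dependence in Theorem \ref{th:wp}, estimate \eqref{tail} therefore also holds for $r=\pm1$.

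Let $\xi^\pm$ be the solutions with initial data $\pm1$ and forces $\pm M$. By \eqref{contr} and path continuity, almost surely $\xi^-(t)\le u(t)\le\xi^+(t)$ for all $t$. Now \eqref{tail} gives (i) and (ii), and (i) with small $p$ gives $\Lambda>0$. If $|u_0|\le1-\delta_0$, we start $\xi^\pm$ from $\pm(1-\delta_0)$ and use \eqref{tail0} instead.

\smallskip
Finally, let $\sigma(r)^2=\kappa(1-|r|)|\ln(1-|r|)|$ near $\pm1$ with $\kappa>2$, and let $g=0$. Then (N) holds and $\kappa_1=\kappa$. Choose $\eta\in(0,1)$ with $\kappa(1-\eta)>2$. The function $\varphi(r):=(1-r)^\eta$ satisfies
\[
\tfrac12\sigma^2\varphi''-F'\varphi'=\eta(1-r)^{\eta-1}\Big(F'(r)-\frac{(1-\eta)\sigma(r)^2}{2(1-r)}\Big)\le-1
\]
on some interval $[r_*,1)$. Take a constant $u_0\in(r_*,1)$, and let $\theta$ be the minimum of $T$ and the exit time of the real process $u$ from $(r_*,1)$. It\^o's formula and localization give $\E[\varphi(u(\theta))+\theta]\le\varphi(u_0)$. Hence
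\[
\PP(u(\theta)\ne1)\le\frac{\varphi(u_0)}{\min\{T,\varphi(r_*)\}}<1
\]
if $u_0$ is close to $1$. Since $\theta>0$, we get $\PP(\Lambda=0)>0$ for small $t_0$. Theorem \ref{th:sep} is proved.

\appendix
\section{It\^o's formula with integrable drift}\label{sec:ito}
The following formula is obtained by a standard smoothing argument, which we include for completeness.

\begin{lemma}\label{lem:ito}
For $i=1,\dots,m$, let $u^i\in\X$, and let $f^i\in\LL^1$ and $G^i\in L^2(\Omega\times Q;\ell^2)$ be progressively measurable. Suppose that
\[
du^i=(\Delta u^i+f^i)\,dt+G^i\,dW
\]
holds when tested against functions in $V\cap L^\infty(D)$. Let $\Psi\in C^2(\R^m)$ have bounded first and second derivatives, and write $u=(u^1,\dots,u^m)$. Then, almost surely, for all $t\in[0,T]$,
\begin{align*}
&\int_D\Psi(u(t))+\sum_{i,l}\int_{Q_t}\partial_{il}\Psi(u)\,\nabla u^i\cdot\nabla u^l=\int_D\Psi(u(0))+\sum_i\int_{Q_t}\partial_i\Psi(u)f^i\\
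&\qquad+\frac12\sum_{i,l}\int_{Q_t}\partial_{il}\Psi(u)\,(G^i,G^l)_{\ell^2}+\sum_i\int_0^t\Big(\int_D\partial_i\Psi(u)G^i\Big)dW.
\end{align*}
The last term is a square integrable martingale. If $u$ is bounded, the formula holds for every $\Psi\in C^2(\R^m)$.
\end{lemma}
\begin{proof}
On a bounded Lipschitz domain, the Neumann heat semigroup $e^{\eta\Delta}$ is symmetric, and it is a strongly continuous contraction semigroup on each of $L^1(D)$, $H$ and $V$. For $\eta>0$ it maps $L^1(D)$ continuously into $V_0\cap L^\infty(D)$; see \cite[Chapters 1 and 2]{Davies}. We indicate its action by a subscript $\eta$.

Testing the equation with $e^{\eta\Delta}v$, $v\in H$, shows that
\[
du^i_\eta=(\Delta u^i_\eta+f^i_\eta)\,dt+G^i_\eta\,dW\qquad\text{in }H,
\]
with drift in $L^1(\Omega\times(0,T);H)$. By the stochastic Fubini theorem, $u_\eta$ has a version which is an $\R^m$-valued It\^o process for a.e.\ $x\in D$. Apply the finite-dimensional It\^o formula, integrate over $D$, and integrate the Laplacian by parts, using $\partial_i\Psi(u_\eta)\in V$. This gives the stated identity for $(u_\eta,f_\eta,G_\eta)$.

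Let $\eta\to0$. By dominated convergence, $u^i_\eta\to u^i$ in $L^2(\Omega\times(0,T);V)$ and $u^i_\eta(t)\to u^i(t)$ in $L^2(\Omega;H)$ for each $t$. Likewise $f^i_\eta\to f^i$ in $\LL^1$ and $G^i_\eta\to G^i$ in $L^2(\Omega\times Q;\ell^2)$. The functions $\partial_i\Psi(u_\eta)$ and $\partial_{il}\Psi(u_\eta)$ are uniformly bounded and converge in measure. Hence, for fixed $t$, every term converges in $L^1(\Omega)$; for the stochastic integral we use It\^o's isometry. Both sides of the limiting identity are continuous in $t$, so it holds for all $t$ simultaneously. The last claim follows by multiplying $\Psi$ by a smooth cut-off function.
\end{proof}

\end{document}
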